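\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\Sn}{\mathbf S^{n-1}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{\bf Weighted jump inequalities for rough operators\\ via averaged martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the weighted jump and variational inequalities of Chen, Ding, Hong and Liu for truncated singular integrals and averaging operators with kernel $\Omega\in L^q(\Sn)$, $q>1$. It covers their whole range of exponents and weights, with the supremum over the jump size inside the norm. We use a Littlewood--Paley decomposition whose pieces are averages of dyadic martingale differences. Jumps then have to be counted only in unweighted $L^2$, and no weighted bound for a rough operator is needed as an input.
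\end{abstract}

\section{Introduction}

Jump and variational inequalities measure how much a family of operators fluctuates on the way to its limit. We begin with the quantities involved. Let $a=\{a_t\}$ be a family of complex numbers indexed by a subset of $\R$. A \emph{chain} of length $N$ is a choice of indices $s_1<t_1\le s_2<t_2\le\dots\le s_N<t_N$, and its \emph{increments} are the numbers $|a_{t_i}-a_{s_i}|$. The $\lambda$-jump function $N_\lambda(a)$ is the supremum of the lengths of the chains whose increments all exceed $\lambda$. Put
$$
J(a)=\sup_{\lambda>0}\lambda\sqrt{N_\lambda(a)},\qquad
v_\rho(a)=\sup_{\rm chains}\Big(\sum_{i}|a_{t_i}-a_{s_i}|^\rho\Big)^{1/\rho},\qquad
V_\rho(a)=\sup_t|a_t|+v_\rho(a).
$$
In place of $J$ we shall often use the seminorm
$$
W(a)=\sup_{\rm chains}\frac1{\sqrt N}\sum_{i=1}^N|a_{t_i}-a_{s_i}|.
$$
The $i$-th largest increment of a chain is at most $J(a)/\sqrt i$. From this and the Cauchy--Schwarz inequality,
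\begin{equation}\label{norms}
J\le W\le 2J,\qquad W\le v_2\le v_1,\qquad v_\rho\le C_\rho J\quad(\rho>2).
\end{equation}
These quantities are applied to families of functions pointwise.

Let $\Omega\in L^1(\Sn)$ satisfy
\begin{equation}\label{cancel}
\int_{\Sn}\Omega(y')\,d\sigma(y')=0,
\end{equation}
and let $\mathcal T=\{T_t\}_{t>0}$ be the family of truncated singular integrals
\begin{equation}\label{defT}
T_tf=K_t*f,\qquad K_t(y)=\frac{\Omega(y')}{|y|^n}\chi_{\{|y|>t\}},\qquad y'=\frac y{|y|}.
\end{equation}
At infinity the integral is read as the limit of integrals over $t<|y|\le R$. The existence of this limit will come out of the proof.

The subject starts with the martingale inequalities of L\'epingle \cite{Lep}, Pisier and Xu \cite{PX} and Bourgain \cite{Bou}. Campbell, Jones, Reinhold and Wierdl \cite{CJRW} bounded $V_\rho(\mathcal Tf)$ in $L^p$ for $\rho>2$, and Jones, Seeger and Wright obtained the following endpoint.

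\begin{thma}[\cite{JSW}]
If $\Omega\in L^q(\Sn)$, $q>1$, satisfies \eqref{cancel}, then
$\sup_{\lambda>0}\|\lambda\sqrt{N_\lambda(\mathcal Tf)}\|_{L^p}\le C\|f\|_{L^p}$ for $1<p<\infty$.
\end{thma}

Let $M$ be the Hardy--Littlewood maximal operator. A weight $w$ belongs to $A_1$ if $Mw\le Cw$ a.e., and to $A_p$, $1<p<\infty$, if
$$
\sup_{Q\ \rm cube}\Big(\frac1{|Q|}\int_Qw\Big)\Big(\frac1{|Q|}\int_Qw^{1-p'}\Big)^{p-1}<\infty .
$$
Weighted variational estimates were proved for regular kernels in \cite{MTX} and for averages over balls in \cite{KZ}. The rough case is the following theorem of Chen, Ding, Hong and Liu, and our aim is to prove it more simply.

\begin{theorem}[\cite{CDHL}]\label{main}
Let $\Omega\in L^q(\Sn)$, $1<q\le\infty$, satisfy \eqref{cancel}. Let $1<p<\infty$, and assume that either

{\rm(i)} $p\ge q'$ and $w\in A_{p/q'}$, or

{\rm(ii)} $p\le q$ and $w^{-1/(p-1)}\in A_{p'/q'}$.

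\noindent Then, for all $f\in L^p(w)$,
\begin{equation}\label{jump}
\Big\|\sup_{\lambda>0}\lambda\sqrt{N_\lambda(\mathcal Tf)}\Big\|_{L^p(w)}\le C\|\Omega\|_{L^q}\|f\|_{L^p(w)},
\end{equation}
where $C$ depends only on $n,p,q,w$. Moreover, for every $\rho>2$,
\begin{equation}\label{var}
\|V_\rho(\mathcal Tf)\|_{L^p(w)}\le C_\rho\|\Omega\|_{L^q}\|f\|_{L^p(w)}.
\end{equation}
\end{theorem}

\begin{remark}
Unlike in Theorem A, the supremum in \eqref{jump} is inside the norm, so one needs a martingale inequality of the same form. In \cite{CDHL} this is quoted from \cite{KZ}, but the arXiv version of \cite{KZ} has the supremum outside. We prove what is needed in Lemma \ref{mart}.
\end{remark}

The proof in \cite{CDHL} estimates dyadic jumps and short variations separately in $L^p(w)$. The dyadic part is split into three families, one of which is compared with a martingale through a weighted square function. The short part is divided into the cases $q\ge2$ and $q<2$. The argument also uses extrapolation, weighted Littlewood--Paley theory, and the weighted bounds for rough singular and maximal operators from \cite{D93,Wa}. None of these weighted steps is needed below.

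Among later works, Chen, Hong and Li \cite{CHL} obtain quantitative weighted bounds for $V_\rho$ when $\Omega$ is bounded, again starting from three families. Weak type $(1,1)$ estimates are proved in \cite{BS,CLW}. Langowski, Mirek, Wright and Wr\'obel \cite{LMWW} prove the $L^2$ jump inequality for lacunary smooth averages without martingales, with the supremum outside the norm.

We now describe our decomposition. Normalize $\|\Omega\|_{L^q}=1$. Let $t(j)$ be the point of $[2^j,2^{j+1}]$ nearest to $t$, and put
\begin{equation}\label{nu}
\nu_{j,t}=K_{t(j)}-K_{2^{j+1}},\qquad \nu_j=\nu_{j,2^j}.
\end{equation}
Thus $\nu_{j,t}=\nu_j$ for $t\le2^j$ and $\nu_{j,t}=0$ for $t\ge2^{j+1}$. The Littlewood--Paley pieces are built from the tent function:
$$
\Lambda(x)=\prod_{r=1}^n(1-|x_r|)_+,\qquad \Lambda_i(x)=2^{-in}\Lambda(2^{-i}x),\qquad \psi_i=\Lambda_i-\Lambda_{i+1}.
$$
Fix an integer $m\ge1$ and a finite set $I\subset[2^{-m},2^m]$ containing $2^m$. No constant below depends on $m$ or $I$. For $f\in C_c^\infty(\R^n)$ and $l\in\Z$ define
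$$
U^l_tf=\sum_{j=-m}^{m-1}\psi_{j-l}*\nu_{j,t}*f,\qquad \mathcal U^lf=\{U^l_tf\}_{t\in I}.
$$
Since $\sum_{|l|\le L}\psi_{j-l}=\Lambda_{j-L}-\Lambda_{j+L+1}$ and $\nu_{j,t}*f\in C_c(\R^n)$, we have pointwise
\begin{equation}\label{decomp}
T_tf-T_{2^m}f=\sum_{l\in\Z}U^l_tf,\qquad t\in I.
\end{equation}
In Section 2 we prove the unweighted estimate
\begin{equation}\label{L2}
\|W(\mathcal U^lf)\|_{L^2}\le C2^{-\gamma|l|/2}\|f\|_{L^2},\qquad \gamma=\frac1{4q'}.
\end{equation}
The point is that, at dyadic values of $t$, the family $U^l_tf$ is exactly an average of martingales, so there is no error term to estimate. In Section 3 we regard $\mathcal U^l$ as a single convolution operator with values in a space normed by $W$. Calder\'on--Zygmund theory then turns \eqref{L2} into
\begin{equation}\label{Lp}
\|W(\mathcal U^lf)\|_{L^p(w)}\le C2^{-\varepsilon|l|}\|f\|_{L^p(w)}
\end{equation}
for some $\varepsilon>0$, and the theorem follows by summing in $l$.

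The same argument gives the second result of \cite{CDHL}, on the family $\mathcal M_\Omega=\{M_{\Omega,t}\}_{t>0}$ of averages
$$
M_{\Omega,t}f(x)=\frac1{t^n}\int_{|y|<t}\Omega(y')f(x-y)\,dy.
$$

\begin{theorem}[\cite{CDHL}]\label{aver}
Let $\Omega\in L^q(\Sn)$, $1<q\le\infty$, with no cancellation assumed, and let $p,w$ be as in Theorem \ref{main}. Then \eqref{jump} and \eqref{var} hold with $\mathcal M_\Omega$ in place of $\mathcal T$.
\end{theorem}

\begin{remark}
Several ideas below are borrowed. Decompositions like \eqref{decomp} and the Fourier estimate \eqref{b} come from Duoandikoetxea and Rubio de Francia \cite{DR}. Section 3 is a vector-valued form of Watson's method \cite{Wa}, with the sharp function argument of \cite{KW,RRT}; a related scheme is applied to variations in \cite{CHL}. The convexity of jump functionals, with the supremum outside, is exploited in \cite{MSZ}. Averaging over translated dyadic grids is familiar from \cite{GJ,Pet}. In Lemma \ref{mart} the stopping times are those of \cite{PX,Bou}, and the summation over dyadic thresholds is modelled on pathwise stochastic integration \cite{Bi,Ka}.
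\end{remark}

\section{Proof of Theorem \ref{main} (I)}

This section is devoted to \eqref{L2}. Write $\eta(s)=\min\{s,1/s\}$. The proofs of \eqref{L2} and \eqref{Lp} rest on three properties of the kernels:
\begin{align}
v_1(\{\nu_{j,t}(y)\}_{t>0})&\le C2^{-jn}|\Omega(y')|\chi_{\{|y|\le2^{j+1}\}},\label{a}\\
|\widehat{\nu_{j,t}}(\xi)|&\le C\eta(2^j|\xi|)^\gamma,\label{b}\\
|t\,\partial_t\widehat{\nu_{j,t}}(\xi)|&\le C\qquad(2^j<t<2^{j+1}).\label{c}
\end{align}
The first holds because $t\mapsto\nu_{j,t}(y)$ is a step function with at most one step. For the other two, write
$$
\widehat{\nu_{j,t}}(\xi)=\int_{\Sn}\Omega(y')\int_{t(j)}^{2^{j+1}}e^{-2\pi iry'\cdot\xi}\,\frac{dr}r\,d\sigma(y').
$$
Differentiation gives \eqref{c}, and \eqref{cancel} gives $|\widehat{\nu_{j,t}}(\xi)|\le C2^j|\xi|$. Integration by parts bounds the inner integral by $C\min\{1,|2^jy'\cdot\xi|^{-1}\}\le C|2^jy'\cdot\xi|^{-\gamma}$. As $\gamma q'<1$, H\"older's inequality on the sphere completes the proof of \eqref{b}.

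From $\widehat\Lambda(\xi)=\prod_r\big(\frac{\sin\pi\xi_r}{\pi\xi_r}\big)^2$ we get $|\widehat{\psi_i}(\xi)|\le C\eta(2^i|\xi|)$. Also $\eta(2^{-l}s)\eta(s)\le2^{-|l|}$. Hence, by \eqref{b},
\begin{equation}\label{sum}
\sum_j|\widehat{\psi_{j-l}}(\xi)|\,\sup_t|\widehat{\nu_{j,t}}(\xi)|^2
\le C2^{-2\gamma|l|}\sum_j\eta(2^{j-l}|\xi|)^{1-2\gamma}\le C2^{-2\gamma|l|}.
\end{equation}

For $2^k\le t<2^{k+1}$ and $-m\le k<m$ we have
$$
U^l_tf=\sum_{k<j<m}\psi_{j-l}*\nu_j*f+\psi_{k-l}*\nu_{k,t}*f=:G_t+B_t,
$$
and we put $G_{2^m}=B_{2^m}=0$. Then $W(\mathcal U^lf)\le W(G)+v_2(B)$.

\medskip
\noindent{\bf Estimate of $W(G)$.} We use the following proposition, whose proof closes this section.

\begin{proposition}\label{tent}
Let $h_i\in L^2(\R^n)$, $i\in\Z$, with only finitely many nonzero. Then
$$
\Big\|W\Big(\Big\{\sum_{i>k}\psi_i*h_i\Big\}_{k\in\Z}\Big)\Big\|_{L^2}^2\le C\sum_i\langle\psi_i*h_i,h_i\rangle .
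$$
\end{proposition}

Take $h_{j-l}=\nu_j*f$ for $-m\le j<m$. Since $G_t$ is constant on each $[2^k,2^{k+1})$, the proposition, Plancherel's theorem and \eqref{sum} give
$$
\|W(G)\|_{L^2}^2\le C\int\sum_j|\widehat{\psi_{j-l}}|\,|\widehat{\nu_j}|^2|\widehat f|^2\,d\xi\le C2^{-2\gamma|l|}\|f\|_{L^2}^2.
$$

\noindent{\bf Estimate of $v_2(B)$.} For fixed $x$, the function $t\mapsto B_t(x)$ is $C^1$ on each $[2^k,2^{k+1})$ and tends to $0$ at the right endpoint. This implies a standard Sobolev-type bound (compare \cite{JSW,KZ}):
\begin{equation}\label{sob}
v_2(B)^2\le8\int_{2^{-m}}^{2^m}|B_t|\,|t\partial_tB_t|\,\frac{dt}t.
\end{equation}
To check it, we may treat real and imaginary parts separately and so assume that $B$ is real. The inequality $|u-v|^2\le2\big|u|u|-v|v|\big|$ gives $v_2(B)^2\le2v_1(B|B|)$. The variation of $B|B|$ on $[2^k,2^{k+1})$ and its jump $|B_{2^k}|^2$ at $2^k$ are each at most $2\int_{2^k}^{2^{k+1}}|B_t||\partial_tB_t|\,dt$. This proves \eqref{sob}.

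By Plancherel's theorem, \eqref{sum} and \eqref{c},
\begin{align*}
\int_{2^{-m}}^{2^m}\|B_t\|_{L^2}^2\frac{dt}t&\le C2^{-2\gamma|l|}\|f\|_{L^2}^2,\\
\int_{2^{-m}}^{2^m}\|t\partial_tB_t\|_{L^2}^2\frac{dt}t&\le C\int\sum_k|\widehat{\psi_{k-l}}|^2|\widehat f|^2\,d\xi\le C\|f\|_{L^2}^2.
\end{align*}
Integrating \eqref{sob} in $x$ and applying the Cauchy--Schwarz inequality, we obtain $\|v_2(B)\|_{L^2}^2\le C2^{-\gamma|l|}\|f\|_{L^2}^2$. Together with the estimate of $W(G)$, this is \eqref{L2}.

\medskip
It remains to prove Proposition \ref{tent}. For a martingale $g=\{g_k\}_{k=0}^N$ with $g_0=0$, write
$$
d_k=g_k-g_{k-1},\qquad S=\Big(\sum_k|d_k|^2\Big)^{1/2},\qquad g^*=\max_k|g_k|.
$$
We use Doob's inequality $\E(g^*)^2\le4\E S^2$ and Davis's inequality $\E g^*\le C\,\E S$ \cite{Da}.

\begin{lemma}\label{mart}
Every complex square integrable martingale $g=\{g_k\}_{k=0}^N$ with $g_0=0$ satisfies $\E J(g)^2\le C\,\E S^2$, with an absolute constant $C$.
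\end{lemma}

\begin{proof}
Fix $\lambda>0$. Let $\tau_0=0$ and $\tau_{i+1}=\min\{k>\tau_i:|g_k-g_{\tau_i}|>\lambda\}$, where $\min\emptyset=\infty$. Let $R$ be the number of finite $\tau_i$ with $i\ge1$. If $s<t$ and $|g_t-g_s|>2\lambda$, then $(s,t]$ contains some $\tau_i$. Hence $N_{2\lambda}(g)\le R$. Note also that $R\ge1$ only if $g^*>\lambda$.

Put $e_k=0$ for $k<\tau_1$, and $e_k=g_k-g_{\tau_i}$ for $\tau_i\le k<\tau_{i+1}$, $i\ge1$. This process is adapted, and
\begin{equation}\label{ek}
|e_k|\le\lambda\chi_{\{g^*>\lambda\}}.
\end{equation}
For every $k\ge1$, either $e_k=0$ or $e_k=e_{k-1}+d_k$. At $k=\tau_2,\dots,\tau_R$ we have $e_k=0$ and $|e_{k-1}+d_k|>\lambda$. Expanding the square and telescoping, we find
$$
\lambda^2(R-1)\le\sum_{k=1}^N\big(|e_{k-1}+d_k|^2-|e_k|^2\big)\le S^2+2Z_\lambda,
\qquad Z_\lambda=\operatorname{Re}\sum_{k=1}^N\overline{e_{k-1}}\,d_k.
$$
Thus $\lambda^2N_{2\lambda}(g)\le(g^*)^2+S^2+2|Z_\lambda|$. Since $N_\lambda$ is nonincreasing in $\lambda$,
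$$
J(g)^2\le16\sup_{\lambda\in2^{\Z}}\lambda^2N_{2\lambda}(g)\le16\Big((g^*)^2+S^2+2\sum_{\lambda\in2^{\Z}}|Z_\lambda|\Big).
$$
By \eqref{ek}, $Z_\lambda$ is the final value of a martingale whose square function is at most $\lambda S\chi_{\{g^*>\lambda\}}$. Davis's inequality therefore gives
$$
\sum_{\lambda\in2^{\Z}}\E|Z_\lambda|\le C\,\E\Big(S\sum_{\lambda\in2^{\Z},\ \lambda<g^*}\lambda\Big)\le2C\,\E(Sg^*).
$$
The Cauchy--Schwarz and Doob inequalities finish the proof.
\end{proof}

\noindent{\bf Proof of Proposition \ref{tent}.}
Choose $P\in\Z$ with $h_i=0$ for $i\ge P$. For $z\in[0,2^P)^n$, let $\E^z_i$ be the conditional expectation with respect to the cubes $z+2^i(\beta+[0,1)^n)$, $\beta\in\Z^n$. Then $\D_i^z=\E^z_i-\E^z_{i+1}$ is an orthogonal projection on $L^2(\R^n)$. For $i\le P$, the proportion of $z$ for which two points $x,y$ lie in the same cube of side $2^i$ is $\Lambda(2^{-i}(x-y))$. Consequently
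$$
\avg_z\E_i^zh=\Lambda_i*h\quad(i\le P),\qquad \avg_z\D^z_ih=\psi_i*h\quad(i<P).
$$
As $k$ decreases from $P-1$, the functions $g^z_k=\sum_{i>k}\D^z_ih_i$ form a martingale starting at $0$ on each cube of side $2^P$ of the translated grid. We use the convexity of $W^2$, and then $W\le2J$ and Lemma \ref{mart} on each of these cubes:
\begin{align*}
\Big\|W\Big(\Big\{\sum_{i>k}\psi_i*h_i\Big\}_k\Big)\Big\|_{L^2}^2
&\le\avg_z\|W(g^z)\|_{L^2}^2\le C\avg_z\sum_i\|\D_i^zh_i\|_{L^2}^2\\
&=C\sum_i\avg_z\langle\D_i^zh_i,h_i\rangle=C\sum_i\langle\psi_i*h_i,h_i\rangle .
\end{align*}
This is the required inequality. \qed

\section{Proof of Theorem \ref{main} (II)}

We now pass from \eqref{L2} to \eqref{Lp}. This step is a statement about linear operators, in which jumps play no role.

\begin{proposition}\label{CZ}
Let $X,Y$ be finite-dimensional normed spaces, and let $A\ge1$, $\delta>0$, $L\ge0$. Let $\kappa=\sum_k\kappa_k$ be a finite sum of continuous functions $\kappa_k:\R^n\to\mathcal L(X,Y)$, with $\kappa_k$ supported in $\{|y|\le A2^k\}$. Suppose that
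\begin{align}
\|\kappa_k(\cdot+h)-\kappa_k\|_{L^q}&\le A2^{-kn/q'}\min\{1,2^{L-k}|h|\},\qquad h\in\R^n,\label{smooth}\\
\|\kappa*f\|_{L^2(Y)}&\le A2^{-\delta L}\|f\|_{L^2(X)}.\label{decay}
\end{align}
If $p,q,w$ are as in Theorem \ref{main}, then
$$
\|\kappa*f\|_{L^p(w;Y)}\le C2^{-\varepsilon L}\|f\|_{L^p(w;X)}
$$
for bounded compactly supported $f$, where $C$ and $\varepsilon>0$ depend only on $n,p,q,w,A,\delta$.
\end{proposition}

We first show how this completes the proof of the theorem.

\subsection{Proof of \eqref{Lp} and conclusion}

Let $X=\mathbb C$ and $Y=\{a\in\mathbb C^I:a_{2^m}=0\}$, on which $W$ is a norm. For $-m\le j<m$, the function $\vec\nu_j(y)=\{\nu_{j,t}(y)\}_{t\in I}$ takes values in $Y$. We have $\mathcal U^lf=\kappa*f$, where
$$
\kappa_k=\psi_{j-l}*\vec\nu_j,\qquad k=\max\{j,j-l\}.
$$
The function $\kappa_k$ is continuous and supported in $\{|y|\le C2^k\}$. By \eqref{a}, and since $\Lambda$ is Lipschitz with compact support, for $s\in\{1,q\}$ we have
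$$
\|\vec\nu_j\|_{L^s(Y)}\le C2^{-jn/s'},\qquad
\|\psi_i(\cdot+h)-\psi_i\|_{L^s}\le C2^{-in/s'}\min\{1,2^{-i}|h|\}.
$$
Apply Young's inequality, with the $L^q$ norm on the factor of scale $2^k$ and the $L^1$ norm on the other. As $j-l\ge k-|l|$, this gives \eqref{smooth} with $L=|l|$. Condition \eqref{decay} is \eqref{L2}. Proposition \ref{CZ} now yields \eqref{Lp}, and summing in \eqref{decomp} we get
\begin{equation}\label{finite}
\|W(\{(K_t-K_{2^m})*f\}_{t\in I})\|_{L^p(w)}\le C\|f\|_{L^p(w)},\qquad f\in C_c^\infty(\R^n).
\end{equation}

Only limiting arguments are left. Both (i) and (ii) imply $w\in A_p$, so $C_c^\infty$ is dense in $L^p(w)$ and $L^p(w)$ embeds continuously in $L^1_{\rm loc}$. The kernels $K_s-K_t$ are integrable with compact support, so they act continuously on $L^1_{\rm loc}$. Hence Fatou's lemma extends \eqref{finite} to all $f\in L^p(w)$. For a.e.\ $x$, the increments $(K_s-K_t)*f(x)$ are continuous in $s,t>0$. Letting $m\to\infty$ and $I$ increase to the positive rationals, we obtain \eqref{jump}, which involves only these increments.

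Wherever $J(\mathcal Tf)(x)<\infty$, every $N_\lambda$ is finite, so the increments satisfy the Cauchy criterion at infinity. Thus $T_tf(x)$ exists and tends to $0$ as $t\to\infty$. It follows that $\sup_t|T_tf|\le J(\mathcal Tf)$ a.e., and \eqref{var} is a consequence of \eqref{norms} and \eqref{jump}. \qed

\subsection{Proof of Proposition \ref{CZ}}

Write $M_ru=(M|u|^r)^{1/r}$ and $M^\sharp u(x)=\sup_{R>0}\inf_c|B(x,R)|^{-1}\int_{B(x,R)}|u-c|$. We use three classical results, whose constants do not depend on $X$ or $Y$.

\begin{itemize}
\item[(F1)] (\cite[Chapter IV]{GR}) The classes $A_s$ increase with $s$. If $v\in A_s$, $1\le s<\infty$, then $v^\alpha\in A_s$ for all $\alpha>1$ close to $1$. If moreover $s>1$, then $M$ is bounded on $L^s(v)$, and $\|u\|_{L^s(v)}\le C\|M^\sharp u\|_{L^s(v)}$ for bounded compactly supported $u$.

\item[(F2)] (\cite{BCP}, \cite[Chapter V]{GR}) Suppose that convolution with an integrable kernel $\kappa$ has norm at most $H$ from $L^2(X)$ to $L^2(Y)$, and that $\int_{|y|>2|h|}\|\kappa(y+h)-\kappa(y)\|\,dy\le H$ for all $h$. Then it has norm at most $C_{n,r}H$ from $L^r(X)$ to $L^r(Y)$ for $1<r<\infty$.

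\item[(F3)] (\cite{SW}) Let $1<p_0,p_1<\infty$ and $0<\theta<1$. A linear operator with norm $H_i$ on $L^{p_i}(w_i)$, $i=0,1$, has norm at most $H_0^\theta H_1^{1-\theta}$ on $L^p(w)$, where
$$
\frac1p=\frac\theta{p_0}+\frac{1-\theta}{p_1},\qquad w^{1/p}=w_0^{\theta/p_0}w_1^{(1-\theta)/p_1}.
$$
\end{itemize}
The scalar statement (F3) extends to $f\mapsto\kappa*f$. Indeed, one applies it to the operators $\phi\mapsto\langle\kappa*(\phi e),e^*\rangle$, where $e$ and $e^*$ are measurable functions with values in the unit balls of $X$ and $Y^*$.

\medskip
\noindent{\it Step 1. Unweighted decay.} For $|h|\le R$ and $u\ge0$ we claim that
\begin{equation}\label{horm}
\int_{|y|>2R}\|\kappa(y+h)-\kappa(y)\|\,u(x-y)\,dy\le C(1+L)M_{q'}u(x).
\end{equation}
The term $\kappa_k$ contributes only if $A2^k\ge R$, and then only on $|y|\le2A2^k$. By H\"older's inequality and \eqref{smooth}, its contribution is at most $C\min\{1,2^{L-k}R\}M_{q'}u(x)$. Summing over $2^k\ge R/A$ proves \eqref{horm}.

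Taking $u\equiv1$ and using (F2), we see that $f\mapsto\kappa*f$ has norm at most $C_r(1+L)$ on every $L^r$, $1<r<\infty$. Interpolation with \eqref{decay} improves this to
\begin{equation}\label{Lr}
\|\kappa*f\|_{L^r(Y)}\le C_r2^{-\delta_rL}\|f\|_{L^r(X)},\qquad 1<r<\infty,
\end{equation}
with some $\delta_r>0$.

\medskip
\noindent{\it Step 2. Condition} (i). Fix $p_0\in(1,p)$. For small $\theta>0$ define $p_1$ and $w_1$ by
$$
\frac1p=\frac\theta{p_0}+\frac{1-\theta}{p_1},\qquad w_1=w^{\alpha},\qquad\alpha=\frac{p_1}{(1-\theta)p}.
$$
Then $p<p_1<\infty$ and $\alpha>1$, and $\alpha\to1$ as $\theta\to0$. By (F1) we can fix $\theta$ so that $w_1\in A_{p/q'}$. Choose $r$ with $q'<r<q'p_1/p$. Then $p_1/r>p/q'\ge1$, so $M_r$ is bounded on $L^{p_1}(w_1)$. This includes the endpoint $p=q'$.

Let $f$ be bounded with compact support. Then so is $u=\|\kappa*f\|_Y$. Given $x$ and $R$, put $f_1=f\chi_{B(x,2R)}$, $f_2=f-f_1$ and $c=\|\kappa*f_2(x)\|_Y$. For $|h|\le R$,
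$$
|u(x+h)-c|\le\|\kappa*f_1(x+h)\|_Y+\|\kappa*f_2(x+h)-\kappa*f_2(x)\|_Y.
$$
Average over $|h|\le R$, using H\"older's inequality and \eqref{Lr} for the first term and \eqref{horm} for the second. We obtain $M^\sharp u\le C(1+L)M_r(\|f\|_X)$. Hence, by (F1),
$$
\|\kappa*f\|_{L^{p_1}(w_1;Y)}\le C(1+L)\|f\|_{L^{p_1}(w_1;X)}.
$$
Now apply (F3) to this bound and to \eqref{Lr} at the exponent $p_0$, with $w_0\equiv1$. The norm on $L^p(w)$ is at most $C(1+L)2^{-\theta\delta_{p_0}L}$, which proves the proposition under (i).

\medskip
\noindent{\it Step 3. Condition} (ii). Here the pair $(p',w^{1-p'})$ satisfies (i). The adjoint of $f\mapsto\kappa*f$ is convolution with $\kappa(-y)^*\in\mathcal L(Y^*,X^*)$, and this kernel satisfies the same hypotheses as $\kappa$. So Step 2 applies to the adjoint, and duality gives the result. \qed

\section{Proof of Theorem \ref{aver}}

Now let $K_t(y)=t^{-n}\Omega(y')\chi_{\{|y|<t\}}$ with $\|\Omega\|_{L^q}=1$, and define $\nu_{j,t}$ by \eqref{nu}. It suffices to check \eqref{a}--\eqref{c}.

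On $[2^j,2^{j+1}]$ the function $t\mapsto t^{-n}\chi_{\{|y|<t\}}$ has total variation at most $2\cdot2^{-jn}$, and it vanishes if $|y|>2^{j+1}$. This gives \eqref{a}. Next,
$$
\widehat{K_t}(\xi)=\int_{\Sn}\Omega(y')\int_0^1e^{-2\pi irty'\cdot\xi}r^{n-1}\,dr\,d\sigma(y').
$$
As in Section 2, $|\widehat{K_t}(\xi)|\le C|t\xi|^{-\gamma}$. Also $|\widehat{K_t}(\xi)-\widehat{K_t}(0)|\le C|t\xi|$, and $\widehat{K_t}(0)$ does not depend on $t$, so it cancels in \eqref{nu}. This gives \eqref{b}. Finally, \eqref{c} follows from
$$
t\,\partial_t\widehat{K_t}(\xi)=\int_{\Sn}\Omega(y')e^{-2\pi ity'\cdot\xi}\,d\sigma(y')-n\widehat{K_t}(\xi).
$$

Sections 2 and 3 therefore prove \eqref{jump} for $\mathcal M_\Omega$. If $f\in C_c^\infty$, then $M_{\Omega,t}f\to0$ as $t\to\infty$, so $V_\rho(\mathcal M_\Omega f)\le C_\rho J(\mathcal M_\Omega f)$ and \eqref{var} holds. Each $K_t$ is now integrable with compact support, so the limiting argument after \eqref{finite} extends \eqref{var} to all $f\in L^p(w)$. \qed

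\end{document}
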